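\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Golod--Shafarevich groups in characteristic zero]{On the virtual first Betti number of \\ Golod--Shafarevich groups in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group satisfying the Golod--Shafarevich condition in
characteristic zero can have finite virtual first Betti number. This answers a
question of Ershov. For every $d\geq 2$ we construct finitely presented
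$d$-generator groups that satisfy the condition and in which every subgroup of
finite index has first Betti number exactly $d$. The relators can be taken
arbitrarily deep in the lower central series of the free group. There are also
word hyperbolic examples. Moreover, every group satisfying the condition has a
quotient that still satisfies it and has finite virtual first Betti number.
\end{abstract}
\maketitle

\section{Introduction}

Golod--Shafarevich groups originate in the solution of the class field tower
problem \cite{GS}. They are the groups that admit a presentation with few
relators, where each relator is counted with a weight that decreases with its
depth. Let $F$ be the free group on a set $X$ of $d$ elements and let
$\gamma_n(F)$ be its lower central series. For $f\in F$ let $\deg f$ be the
supremum of all $n$ with $f\in\gamma_n(F)$, and for a family $R$ of elements of
$F$ put $H_R(t)=\sum_{r\in R}t^{\deg r}$. A group is {\it Golod--Shafarevich in
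characteristic zero} \cite[\S 3.4]{survey} if it has a presentation
$\langle X\mid R\rangle$ such that
\begin{equation}\label{GSineq}
1-d\tau+H_R(\tau)<0\quad\hbox{for some }\tau\in(0,1).
\end{equation}
For instance, \eqref{GSineq} holds if there are fewer than $d^2/4$ relators, all
lying in $[F,F]$, and $d\geq 2$. Using the Zassenhaus $p$-filtration in place of
the lower central series one obtains the usual Golod--Shafarevich condition at a
prime $p$, and \eqref{GSineq} implies that condition for all primes at once.

Such a group $G$ resembles a free group in several ways. It has torsion-free
nilpotent quotients of arbitrarily large class. By a theorem of E. Zelmanov
\cite{Zelmanov} each pro-$p$ completion of $G$ contains a non-abelian free
pro-$p$ group. For every $n$ and every prime $p$ there is a subgroup $H$ of
finite index such that $H/[H,H]H^p$ has rank at least $n$. In the discussion of
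\cite[Problem~8]{survey} M. Ershov asked whether $H$ can be chosen independently
of $p$. Write $b_1(H)=\dim_{\BQ}H_1(H,\BQ)$, and call the supremum of $b_1(H)$
over the subgroups $H$ of finite index the {\it virtual first Betti number} of
$G$. The question is then whether every group that is Golod--Shafarevich in
characteristic zero has infinite virtual first Betti number. The conclusion is
known to hold for groups of deficiency at least two \cite{BP} and for
fundamental groups of closed hyperbolic $3$-manifolds \cite{Agol}.

Our aim is to show that the answer is negative, even for finitely presented
groups whose nilpotent quotients agree with those of a free group up to any
prescribed class. The main result is the following

\medskip
{\bf Theorem.} {\it Let $d,k\geq 2$ be integers and let $\eta>0$. There is a
group $G=\langle X\mid R\rangle$, with $|X|=d$ and $R$ finite, such that
\begin{enumerate}
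\item $R\subseteq\gamma_k(F)$;
\item $1-d\tau+H_R(\tau)<0$ for some $\tau\in(0,1)$ with $\tau<1/d+\eta$;
\item $H^1(G,V)=0$ for every non-trivial irreducible finite-dimensional unitary
representation $V$ of $G$;
\item $b_1(H)=d$ for every subgroup $H$ of finite index in $G$.
\end{enumerate}}

\medskip
The Theorem follows from Theorem \ref{main}. In the same section we draw
consequences for the rational lower central series and the pro-$p$ completions
of $G$, and we obtain word hyperbolic examples, see Corollaries
\ref{malcev}--\ref{hyperbolic}. If infinitely many relators are allowed, a much
simpler argument produces examples as quotients of any group satisfying
\eqref{GSineq}, see Theorem \ref{quotient}. We do not treat the special case of
free-by-cyclic groups, which is also mentioned in \cite{survey}.

The closest earlier results concern a single prime. Ershov \cite{KM} found
Golod--Shafarevich groups with Kazhdan's property (T), and in \cite{Kazhdan} he
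proved that every Golod--Shafarevich group has an infinite quotient with property
(T). In the latter paper the generators of a subgroup of finite index are divided
into classes, and relations are imposed so that each class generates an abelian
group and any two classes generate a nilpotent group of class at most two. We
borrow this idea. We also use the method of angles between subspaces of fixed
vectors, due to J. Dymara and T. Januszkiewicz \cite{DJ} and developed by
M. Ershov and A. Jaikin-Zapirain \cite{EJ} and by M. Kassabov \cite{Kassabov}.

These results do not answer the question, because a group satisfying
\eqref{GSineq} maps onto $\BZ$ and so never has property (T). Three points need
attention in characteristic zero. First, the abelian subgroups are infinite, so a
cocycle is not automatically a coboundary on them. This is dealt with in Section
\ref{sectionpairs}. Secondly, the angles have to be controlled in the finite
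$p$-quotients for all $p$ simultaneously, including $p=2$. In Section
\ref{sectioncodes} we achieve this with a sparse explicit family of relations.
Thirdly, the total weight of all the relations has to be less than $d\tau-1$. For
this we impose them on a subnormal subgroup of infinite index, constructed in
Section \ref{sectionelimination}, and we take $\tau$ close to $1/d$. The proof of
the Theorem uses nothing beyond elementary group cohomology.

Some questions left open by our construction are collected in the last section.

\section{Preliminaries on first cohomology with unitary coefficients}
\label{preliminaries}

Our convention for commutators is $[y,x]=y^{-1}x^{-1}yx$, so that
$x^{-1}yx=y[y,x]$. All representations are complex and finite-dimensional. A
cocycle is a map $f:G\to V$ with $f(gh)=f(g)+gf(h)$. It defines an affine action
$v\mapsto gv+f(g)$ of $G$ on $V$, and $f$ is a coboundary on a subgroup exactly
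when that subgroup has a fixed point for this action. For a normal subgroup $K$
of $G$ we have the inflation-restriction sequence
\begin{equation}\label{infres}
0\longrightarrow H^1(G/K,V^K)\longrightarrow H^1(G,V)\longrightarrow H^1(K,V)^G.
\end{equation}

We say that $G$ has {\it property} (U) if $H^1(G,V)=0$ for every unitary
representation $V$ with $V^G=0$. By complete reducibility it is enough to check
this for non-trivial irreducible $V$.

\begin{lemma}\label{shapiro}
Let $G$ be a finitely generated group such that $H^1(G,V)=0$ for every
non-trivial irreducible representation $V$ with finite image. Then
$b_1(H)=b_1(G)$ for every subgroup $H$ of finite index. In particular this holds
if $G$ has property {\rm (U)}.
\end{lemma}
\begin{proof}
By Shapiro's lemma $H^1(H,\BC)\simeq H^1(G,\BC[G/H])$. The permutation
representation $\BC[G/H]$ is unitary, has finite image and contains the trivial
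representation exactly once. Hence $H^1(H,\BC)\simeq H^1(G,\BC)$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{nilpotent}
Every nilpotent group has property {\rm (U)}.
\end{lemma}
\begin{proof}
We use induction on the class of $G$. Let $V$ be a non-trivial irreducible
unitary representation and let $Z$ be the centre of $G$. If some $z\in Z$ acts as
a scalar $\lambda\neq 1$, then for any cocycle $f$ the equality $f(zg)=f(gz)$
gives $(\lambda-1)f(g)=(g-1)f(z)$, so $f$ is a coboundary. Otherwise $Z$ acts
trivially. Then $H^1(Z,V)^G=\Hom(Z,V^G)=0$, and $H^1(G/Z,V)=0$ by induction. Now
apply \eqref{infres}.
\end{proof}

\begin{lemma}\label{extension}
Let $K$ be a normal subgroup of $G$ with $G=K\langle x\rangle$. Suppose that $K$
has property {\rm (U)} and that $x$ acts unipotently on $K/[K,K]$. Then $G$ has
property {\rm (U)}.
\end{lemma}
\begin{proof}
Let $V$ be a non-trivial irreducible unitary representation of $G$. If $V^K=0$,
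then both outer terms of \eqref{infres} vanish. Otherwise $K$ acts trivially, so
$V$ is one-dimensional and $x$ acts as a scalar $\lambda\neq 1$. By Lemma
\ref{nilpotent} we have $H^1(G/K,V)=0$. The group $H^1(K,V)^G$ consists of the
$x$-equivariant homomorphisms $K/[K,K]\to V$. These are zero, since a power of
$x-1$ annihilates $K/[K,K]$ while $x-1$ is invertible on $V$.
\end{proof}

\section{Groups generated by abelian subgroups with nilpotent pairs}
\label{sectionpairs}

Let $A$ and $B$ be abelian subgroups of a group such that $N=\langle A,B\rangle$
is nilpotent of class at most $2$. The commutator map $A\times B\to[N,N]$ is then
bimultiplicative. For a character $\chi:[N,N]\to S^1$ put
$$
A_\chi=\{a\in A\mid \chi([a,b])=1\hbox{ for all }b\in B\}.
$$

\medskip
{\bf Definition.} {\it Let $q$ be a positive integer. A pair $(A,B)$ as above is
$q$-separated if for every non-trivial character $\chi$ of $[N,N]$ the index of
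$A_\chi$ in $A$ is at least $q$ (possibly infinite).}

\medskip
The following is a form of the estimate of Ershov and Jaikin-Zapirain \cite{EJ}
for groups of class two.

\begin{lemma}\label{angle}
Let $(A,B)$ be $q$-separated and let $V$ be a unitary representation of
$N=\langle A,B\rangle$. If $u\in V^A$ and $v\in V^B$ are orthogonal to $V^N$,
then
$$
|\langle u,v\rangle|\leq q^{-1/2}\|u\|\,\|v\|.
$$
\end{lemma}
\begin{proof}
Decompose $(V^N)^\perp$ into an orthogonal sum of irreducible representations.
The components of $u$ are fixed by $A$ and those of $v$ are fixed by $B$. By the
Cauchy--Schwarz inequality we may therefore assume that $V$ is irreducible and
non-trivial. The central subgroup $[N,N]$ acts by a character $\chi$. If $\chi$
is trivial, then $V$ is one-dimensional and one of $A,B$ acts non-trivially, so
$u=0$ or $v=0$.

Suppose that $\chi$ is non-trivial and choose $a_1,\ldots,a_q\in A$ in distinct
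cosets of $A_\chi$. For $b\in B$ we have
$$
ba_iv=a_ib[b,a_i]v=\chi([b,a_i])\,a_iv.
$$
The characters $b\mapsto\chi([b,a_i])$ of $B$ are distinct, so the vectors $a_iv$
are pairwise orthogonal. As $u$ is fixed by $A$ we have
$\langle u,a_iv\rangle=\langle u,v\rangle$ for all $i$. Bessel's inequality gives
$q|\langle u,v\rangle|^2\leq\|u\|^2\|v\|^2$.
\end{proof}

Part II of the next proof is a variant of the arguments in \cite{DJ} and
\cite{Kassabov}. We make no attempt to optimize the constant.

\begin{prop}\label{localglobal}
Let $K$ be generated by abelian subgroups $A_1,\ldots,A_n$, where $n\geq 2$.
Suppose that $(A_i,A_j)$ is $64n^2$-separated whenever $i<j$. Then $K$ has
property {\rm (U)}.
\end{prop}
\begin{proof}
Let $V$ be a unitary representation with $V^K=0$ and let $f:K\to V$ be a cocycle.
Put $V_i=V^{A_i}$ and, for $i\neq j$, put $N_{ij}=\langle A_i,A_j\rangle$. Denote
by $P_i$ and $P_{ij}$ the orthogonal projections onto $V_i$ and onto
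$V_i\cap V_j=V^{N_{ij}}$.

\medskip
I. We show first that $f$ is a coboundary on every $N_{ij}$. On $N_{ij}$ the map
$P_{ij}f$ is a homomorphism, and $(1-P_{ij})f$ is a coboundary by Lemma
\ref{nilpotent}. Thus there is $v_{ij}\in V$ with
$$
f(g)=P_{ij}f(g)+(g-1)v_{ij}\quad\hbox{for all }g\in N_{ij}.
$$
Let $a\in A_i$. Since $P_i(a-1)=0$ and $P_iP_{ij}=P_{ij}$, we get
$P_if(a)=P_{ij}f(a)$. The left hand side does not depend on $j$, and the right
hand side lies in $V_i\cap V_j$. Hence this vector lies in
$V_1\cap\ldots\cap V_n=V^K=0$. So the homomorphism $P_{ij}f$ vanishes on $A_i$,
and by symmetry on $A_j$. It therefore vanishes on $N_{ij}$, as required.

\medskip
II. Let $E_i$ be the set of fixed points of $A_i$ for the affine action defined
by $f$. By I, each $E_i$ is an affine subspace with direction $V_i$, and
$E_i\cap E_j\neq\emptyset$ for all $i,j$. We have to find a point common to all
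the $E_i$.

The function $v\mapsto\sum_i\operatorname{dist}(v,E_i)^2$ is a non-negative
polynomial of degree at most two on the real vector space $V$, so it attains its
minimum at some point $v$. Let $v+e_i$ be the point of $E_i$ nearest to $v$. The
gradient vanishes at $v$, which means that
\begin{equation}\label{sumzero}
e_1+\ldots+e_n=0.
\end{equation}

Put $\varepsilon=1/(8n)$ and fix $i\neq j$. Let $v+w$ be the point of
$E_i\cap E_j$ nearest to $v$, and set
$$
u=P_iw,\qquad u'=P_jw,\qquad s=\|u\|^2+\|u'\|^2.
$$
Then $e_i=w-u$ and $e_j=w-u'$. The vector $w$ is orthogonal to $V_i\cap V_j$,
hence so are $u$ and $u'$. By Lemma \ref{angle} we have
$|\langle u,u'\rangle|\leq\varepsilon s/2$, and so
$$
(1-\varepsilon)s\leq\|u\pm u'\|^2\leq(1+\varepsilon)s.
$$
From $s=\langle w,u+u'\rangle\leq\|w\|\sqrt{(1+\varepsilon)s}$ we obtain
$\|w\|^2\geq(1-\varepsilon)s$. Therefore
$$
\re\langle e_i,e_j\rangle=\|w\|^2-s+\re\langle u,u'\rangle\geq-\tfrac32\varepsilon s.
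$$
On the other hand
$$
\tfrac34 s\leq\|u-u'\|^2=\|e_i-e_j\|^2\leq 2(\|e_i\|^2+\|e_j\|^2).
$$
Together these inequalities give
$\re\langle e_i,e_j\rangle\geq-4\varepsilon(\|e_i\|^2+\|e_j\|^2)$. Summing over
all ordered pairs $i\neq j$ and using \eqref{sumzero} we find
$$
0=\Big\|\sum_ie_i\Big\|^2\geq\big(1-8(n-1)\varepsilon\big)\sum_i\|e_i\|^2
=\frac1n\sum_i\|e_i\|^2.
$$
Thus every $e_i$ is zero, and $v$ is fixed by $K$.
\end{proof}

\section{Relations that separate two abelian subgroups}\label{sectioncodes}

In this section we force a pair to be $q$-separated by means of a few relations
among commutators. The idea comes from R. Roth's construction of rank-metric
codes \cite{Roth}: a matrix has large rank if its first non-zero antidiagonal has
many non-zero entries. Since we need relations that work for all primes, we
combine it with the familiar hashing device of isolating an integer by its
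residue to a small modulus, cf. \cite{FKS}.

\begin{lemma}\label{modulus}
Let $m\geq 1$ and $L\geq 2$ be integers and put $M=2m\lceil\log_2L\rceil+1$. Let
$\Sigma\subseteq\{1,\ldots,L\}$ have at most $m$ elements and let
$\alpha_0\in\Sigma$. Then there is $h\in\{1,\ldots,M\}$ such that $\alpha_0$ is
the only element of $\Sigma$ in its residue class modulo $h$.
\end{lemma}
\begin{proof}
Write $M=2l+1$. The number $\int_0^1t^l(1-t)^l\,dt$ lies in $(0,4^{-l}]$ and is
an integral linear combination of $1/(l+1),\ldots,1/(2l+1)$. This gives the
classical bound $\lcm(1,\ldots,M)\geq4^l\geq L^{2m}$, cf. \cite{Nair}. The
product of the numbers $|\alpha-\alpha_0|$ over
$\alpha\in\Sigma\setminus\{\alpha_0\}$ is a positive integer less than $L^{2m}$.
So some $h\leq M$ does not divide this product, and then $h$ divides none of its
factors.
\end{proof}

\begin{prop}\label{separated}
Let $m,L,M$ be as in Lemma \ref{modulus}. Let
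$A=\langle a_1,\ldots,a_\mu\rangle$ and $B=\langle b_1,\ldots,b_\nu\rangle$,
where $\mu,\nu\leq L$, be abelian groups that generate a nilpotent group $N$ of
class at most $2$. Suppose that
\begin{equation}\label{code}
\prod_{\substack{\alpha+\beta=t\\ \alpha\equiv\rho\ ({\rm mod}\ h)}}
[a_\alpha,b_\beta]=1
\qquad(2\leq t\leq\mu+\nu,\quad 1\leq h\leq M,\quad 0\leq\rho<h),
\end{equation}
where $1\leq\alpha\leq\mu$ and $1\leq\beta\leq\nu$. Then $(A,B)$ is
$2^m$-separated.
\end{prop}
\begin{proof}
The commutators $[a_\alpha,b_\beta]$ generate $[N,N]$. Let $\chi$ be a
non-trivial character of $[N,N]$, and let $t$ be the least value of
$\alpha+\beta$ for which $\chi([a_\alpha,b_\beta])\neq1$. Let $\Sigma$ be the set
of all $\alpha$ such that $[a_\alpha,b_{t-\alpha}]$ is defined and does not lie
in the kernel of $\chi$. If $|\Sigma|\leq m$, then by Lemma \ref{modulus} one of
the products \eqref{code} has exactly one factor outside the kernel of $\chi$,
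which is impossible. Hence $|\Sigma|>m$.

For $I\subseteq\Sigma$ put $a_I=\prod_{\alpha\in I}a_\alpha$. Let $I\neq J$ be
subsets of $\Sigma$, let $\alpha$ be the largest element of their symmetric
difference and put $\beta=t-\alpha$. By the choice of $t$ we have
$\chi([a_{\alpha'},b_\beta])=1$ for all $\alpha'<\alpha$. Consequently
$$
\chi([a_Ia_J^{-1},b_\beta])=\chi([a_\alpha,b_\beta])^{\pm1}\neq1.
$$
Thus the $2^{|\Sigma|}$ elements $a_I$ lie in distinct cosets of $A_\chi$.
\end{proof}

\section{Elimination of generators of small degree}\label{sectionelimination}

From now on $F$ is free on a set $X$ of $d\geq 2$ elements. A {\it labelled
family} is a finite indexed family $Y$ of elements of $F$ in which every member
$y$ carries a positive integer $\delta(y)$ such that
$y\in\gamma_{\delta(y)}(F)$. We write
$$
W_Y(t)=\sum_{y\in Y}t^{\delta(y)},
$$
so that $H_Y(t)\leq W_Y(t)$ for $0<t<1$. The proof of the next proposition is a
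truncated version, for groups, of Lazard's elimination process
\cite[Ch.~II, \S2]{Bourbaki}.

\begin{prop}\label{elimination}
Let $c$ be a sufficiently large integer and put $\sigma=(1+2/c)/d$. There are
labelled families $Y$ and $S$ with the following properties:
\begin{enumerate}
\item $c\leq\delta(y)\leq c^2$ for $y\in Y$, and $\delta(s)>c^2$ for $s\in S$;
\item $W_Y(\sigma)+W_S(\sigma)\leq c^{30}$;
\item if $G$ is a quotient of $\langle X\mid S\rangle$ and the subgroup of $G$
generated by the image of $Y$ has property {\rm (U)}, then $G$ has property
{\rm (U)}.
\end{enumerate}
\end{prop}
\begin{proof}
We define pairs of labelled families $(Y_i,S_i)$ recursively, in such a way that
all labels in $Y_i$ are at most $c^2$. Let $Y_0=X$, with all labels equal to $1$,
and let $S_0$ be empty. If no member of $Y_i$ has label less than $c$, we stop and
put $(Y,S)=(Y_i,S_i)$.

Otherwise choose a member $x_i$ of $Y_i$ with the least label. For every other
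member $y$ of $Y_i$ put
$$
y^{(0)}=y,\qquad y^{(j+1)}=[y^{(j)},x_i],\qquad
\delta(y^{(j)})=\delta(y)+j\delta(x_i),
$$
and let $l(y)$ be the largest $j$ with $\delta(y^{(j)})\leq c^2$. The family
$Y_{i+1}$ consists of all the $y^{(j)}$ with $0\leq j\leq l(y)$. The family
$S_{i+1}$ consists of $S_i$ together with all the $y^{(l(y)+1)}$.

Each step removes from $Y_i$ one member with the least label and adds finitely
many members with larger labels. So the process stops, and (1) holds.

\medskip
We prove (3). Let $K_i$ be the subgroup of $G$ generated by the image of $Y_i$.
Then $K_0=G$ and $K_i=\langle K_{i+1},x_i\rangle$. In $G$ we have
$$
x_i^{-1}y^{(j)}x_i=y^{(j)}y^{(j+1)}\quad\hbox{and}\quad y^{(l(y)+1)}=1.
$$
So $x_i^{-1}K_{i+1}x_i$ is contained in $K_{i+1}$, and by descending induction on
$j$ it contains every $y^{(j)}$. Hence $K_{i+1}$ is normal in $K_i$. The same
equalities show that $x_i$ acts unipotently on $K_{i+1}/[K_{i+1},K_{i+1}]$. By
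Lemma \ref{extension} property (U) passes from $K_{i+1}$ to $K_i$, and (3)
follows.

\medskip
It remains to prove (2). For $j<c$ let $m_j$ be the number of indices $i$ with
$\delta(x_i)=j$.

\medskip
{\bf Claim.} $m_j\leq d^j/j$.

\medskip
Indeed, modulo $t^c$ we have
$$
W_{Y_{i+1}}(t)\equiv\frac{W_{Y_i}(t)-t^{\delta(x_i)}}{1-t^{\delta(x_i)}},
\qquad\hbox{that is,}\qquad
1-W_{Y_{i+1}}(t)\equiv\frac{1-W_{Y_i}(t)}{1-t^{\delta(x_i)}}.
$$
Since $W_{Y_0}(t)=dt$ and $W_Y(t)\equiv0$, it follows that
$1-dt\equiv\prod_{j<c}(1-t^j)^{m_j}$ modulo $t^c$. Taking logarithms we get
Witt's formula $\sum_{e\mid j}em_e=d^j$ for $j<c$, and the claim follows.

\medskip
Assume that $c\geq4$, so that $\sigma\leq3/4$. Put
$D_i=W_{Y_i}(\sigma)+W_{S_i}(\sigma)-1$ and $w_i=\sigma^{\delta(x_i)}$. The
members of $Y_{i+1}$ and the new members of $S_{i+1}$ are among the $y^{(j)}$,
each index $(y,j)$ being used at most once. Hence
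$$
D_{i+1}\leq\frac{W_{Y_i}(\sigma)-w_i}{1-w_i}+W_{S_i}(\sigma)-1
=\frac{W_{Y_i}(\sigma)-1}{1-w_i}+W_{S_i}(\sigma)\leq\frac{D_i}{1-w_i}.
$$
As $D_0=2/c$, we obtain
$$
W_Y(\sigma)+W_S(\sigma)\leq1+\frac2c\prod_{j<c}(1-\sigma^j)^{-m_j}.
$$
For $j<c$ we have $-\log(1-\sigma^j)\leq4\sigma^j$ and $(d\sigma)^j\leq\exp(2)$.
By the claim the logarithm of the last product is at most
$$
4\sum_{j<c}\frac{(d\sigma)^j}{j}\leq4\exp(2)(1+\log c)\leq30(1+\log c).
$$
Thus $W_Y(\sigma)+W_S(\sigma)\leq1+2\exp(30)\,c^{29}$, which is at most $c^{30}$
for large $c$.
\end{proof}

\section{Finitely presented examples}\label{sectionmain}

\begin{theorem}\label{main}
Fix $d\geq2$. For every sufficiently large integer $c$ there is a finite set
$R\subseteq\gamma_{2c}(F)$ such that $G=\langle X\mid R\rangle$ has property
{\rm (U)} and
$$
1-d\tau+H_R(\tau)<0\quad\hbox{for }\ \tau=\frac{1+1/c}{d}.
$$
Every subgroup of finite index in $G$ has first Betti number $d$.
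\end{theorem}
\begin{proof}
Let $\sigma$, $Y$ and $S$ be as in Proposition \ref{elimination}. We call
$\omega(y)=\tau^{\delta(y)}$ the weight of $y\in Y$. Since
$\tau<\sigma\leq 3/4$, every member of $Y$ has weight at most
$\tau^c\leq(3/4)^c$, and the total weight $W_Y(\tau)$ is at most $c^{30}$. Put
$$
n=c^{92},\qquad L=c^{30}d^{c^2},\qquad m=\lceil\log_2(64n^2)\rceil,\qquad
M=2m\lceil\log_2L\rceil+1.
$$
Each member of $Y$ contributes at least $d^{-c^2}$ to $W_Y(\sigma)$, so
$|Y|\leq L$. Note that $M\leq c^3$ for large $c$.

\medskip
I. We define the relators. Distribute the members of $Y$, one at a time, among
$n$ families $Z_1,\ldots,Z_n$, always adding the next member to a family of least
total weight. Such a family has total weight at most $c^{30}/n=c^{-62}$ before
the addition. Hence for large $c$
\begin{equation}\label{parts}
W_{Z_i}(\tau)\leq c^{-62}+\tau^c\leq2c^{-62}\qquad(1\leq i\leq n).
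\end{equation}
List each $Z_i$ in order of non-increasing weight. Let $R$ consist of $S$ and the
following three families:
\begin{itemize}
\item[$R_1$:] the commutators $[y,y']$, where $y,y'\in Z_i$ and $1\leq i\leq n$;
\item[$R_2$:] the commutators $[[y,z],y']$, where $y,y'\in Z_i$, $z\in Z_j$ and
$i\neq j$;
\item[$R_3$:] for each $i<j$, the left hand sides of \eqref{code} formed from the
lists $Z_i=(a_1,\ldots,a_\mu)$ and $Z_j=(b_1,\ldots,b_\nu)$, with the factors
taken in order of increasing $\alpha$.
\end{itemize}
Then $R$ is finite and is contained in $\gamma_{2c}(F)$.

\medskip
II. We show that $G=\langle X\mid R\rangle$ has property (U). Let $A_i$ be the
subgroup of $G$ generated by the image of $Z_i$. It is abelian because of $R_1$.
The relators in $R_2$ for the ordered pairs $(i,j)$ and $(j,i)$ say that $[y,z]$
is central in $\langle A_i,A_j\rangle$ for all $y\in Z_i$ and $z\in Z_j$. So this
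group is nilpotent of class at most $2$. By Proposition \ref{separated} the
relators in $R_3$ make $(A_i,A_j)$ a $64n^2$-separated pair for $i<j$. By
Proposition \ref{localglobal} the subgroup $\langle A_1,\ldots,A_n\rangle$, which
is generated by the image of $Y$, has property (U). By Proposition
\ref{elimination}(3) so does $G$.

As $R\subseteq[F,F]$ we have $b_1(G)=d$. The last assertion of the theorem now
follows from Lemma \ref{shapiro}.

\medskip
III. Since $d\tau-1=1/c$, it remains to show that $H_R(\tau)<1/c$. By Proposition
\ref{elimination}(1) and (2),
\begin{equation}\label{costS}
H_S(\tau)\leq(\tau/\sigma)^{c^2}W_S(\sigma)
\leq c^{30}\Big(1-\frac1{c+2}\Big)^{c^2}\leq c^{30}\exp(-c/2).
\end{equation}
By \eqref{parts},
\begin{equation}\label{cost12}
H_{R_1}(\tau)\leq n(2c^{-62})^2=4c^{-32},\qquad
H_{R_2}(\tau)\leq n^2(2c^{-62})^3=8c^{-2}.
\end{equation}

To estimate the contribution of $R_3$ fix $i<j$, and set $\omega(a_\alpha)=0$ for
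$\alpha>\mu$ and $\omega(b_\beta)=0$ for $\beta>\nu$. If $\alpha+\beta=t$, then
one of $\alpha,\beta$ is at least $\lceil t/2\rceil$. The lists are ordered by
weight, so
$$
\omega(a_\alpha)\omega(b_\beta)\leq
\tau^c\big(\omega(a_{\lceil t/2\rceil})+\omega(b_{\lceil t/2\rceil})\big).
$$
The degree of a product is at least the minimum of the degrees of its factors.
Hence the right hand side also bounds $\tau^{\deg r}$ for every relator $r$ in
\eqref{code} with this value of $t$. There are at most $M^2$ such relators, and
each value of $\lceil t/2\rceil$ arises from at most two values of $t$. So the
pair $(i,j)$ contributes at most $2M^2\tau^cW_Y(\tau)$, and
\begin{equation}\label{cost3}
H_{R_3}(\tau)\leq2n^2M^2c^{30}\tau^c\leq2c^{220}(3/4)^c.
\end{equation}
By \eqref{costS}, \eqref{cost12} and \eqref{cost3} we have
$H_R(\tau)\leq9c^{-2}<1/c$ for large $c$.
\end{proof}

Taking $c$ large in terms of $d$, $k$ and $\eta$ we obtain the Theorem stated in
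the introduction.

\begin{cor}\label{malcev}
Let $G$ be as in Theorem \ref{main} and let $H$ be a subgroup of finite index.
Then $H$ does not map onto a non-abelian free group, and for every $j\geq 1$ the
inclusion induces an isomorphism
$$
(\gamma_j(H)/\gamma_{j+1}(H))\otimes\BQ\longrightarrow
(\gamma_j(G)/\gamma_{j+1}(G))\otimes\BQ.
$$
\end{cor}
\begin{proof}
A group that maps onto a non-abelian free group has infinite virtual first Betti
number, which gives the first assertion. By the transfer the maps
$H_i(H,\BQ)\to H_i(G,\BQ)$ are surjective. For $i=1$ the map is bijective, as both
spaces have dimension $d$. By Stallings' theorem \cite{Stallings}, a homomorphism
that is bijective on $H_1(-,\BQ)$ and surjective on $H_2(-,\BQ)$ induces
isomorphisms of the rationalized lower central factors.
\end{proof}

\begin{cor}\label{prop}
Let $G$ be as in Theorem \ref{main}. For every prime $p$ the pro-$p$ completion
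of $G$ is a finitely presented Golod--Shafarevich pro-$p$ group, and each of its
open subgroups has abelianization of torsion-free rank $d$ over $\BZ_p$.
\end{cor}
\begin{proof}
The completion has the pro-$p$ presentation $\langle X\mid R\rangle$, and the
Zassenhaus degree of a relator $r$ is at least $\deg r$. Let $U$ be an open
subgroup and let $H$ be its preimage in $G$. The image of $H$ is dense in $U$, so
the abelianization of $U$ is a quotient of $(H/[H,H])\otimes\BZ_p$ and has rank
at most $d$. The rank is at least $d$ because $U$ maps onto an open subgroup of
$\BZ_p^d$.
\end{proof}

For the last corollary we use the following version of the Rips construction, due
to I. Belegradek and D. Osin \cite{BO}. If $G$ is finitely presented and $\Lambda$
is a non-elementary hyperbolic group, then there is an exact sequence
$1\to N\to\Gamma\to G\to1$ in which $\Gamma$ is hyperbolic and $N$ is a quotient
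of $\Lambda$.

\begin{cor}\label{hyperbolic}
For every $d\geq2$ there is a word hyperbolic group that is Golod--Shafarevich in
characteristic zero and whose subgroups of finite index all have first Betti
number $d$.
\end{cor}
\begin{proof}
Any two non-elementary torsion-free hyperbolic groups have a common
non-elementary hyperbolic quotient \cite{Olshanskii}. Apply this to a
torsion-free cocompact lattice in $Sp(2,1)$ and to the fundamental group of a
hyperbolic integral homology $3$-sphere. We get a non-elementary hyperbolic group
$\Lambda$ that is perfect and has property (T). Let $G=\langle X\mid R\rangle$
and $\tau$ be as in Theorem \ref{main}, and take $\Gamma$ and $N$ as above. Then
$N$ is finitely generated, perfect and has property (T). In particular
$H^1(N,V)=0$ for every unitary representation $V$. By \eqref{infres} the group
$\Gamma$ has property (U), and $b_1(\Gamma)=d$. In view of Lemma \ref{shapiro} it
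remains to find a presentation of $\Gamma$ that satisfies the
Golod--Shafarevich inequality.

Lift $X$ to $\Gamma$ and let $A$ be a finite generating set of $N$. For a word $w$
in $X\cup A$ let $\bar w\in F$ be obtained by deleting the letters of $A$. For
$a\in A$ choose a product $u_a$ of commutators of words in $A$ such that $a=u_a$
in $N$. For $r\in R$ choose a word $v_r$ in $A$ such that $rv_r=1$ in $\Gamma$.
Complete the relators $a^{-1}u_a$ and $rv_r$ to a presentation of $\Gamma$ by a
finite set $T$. For $w\in T$ the element $\bar w$ lies in the normal closure of
$R$. After multiplying $w$ by conjugates of the $(rv_r)^{\pm1}$ we may therefore
assume that $\bar w=1$.

Let $\theta$ be the endomorphism of the free group on $X\cup A$ that fixes $X$
and sends $a$ to $u_a$. For every word $w$ and every $l$ the element
$\theta^l(w)$ is congruent to $w$ modulo the relators $a^{-1}u_a$. It is also
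congruent to $\bar w$ modulo the $2^l$-th term of the lower central series. Hence
$\Gamma$ is defined by the family $R'$ of all $a^{-1}u_a$, $\theta^l(rv_r)$ and
$\theta^l(w)$ with $a\in A$, $r\in R$, $w\in T$, and
$$
1-(d+|A|)\tau+H_{R'}(\tau)\leq1-d\tau+H_R(\tau)+(|R|+|T|)\tau^{2^l}.
$$
The right hand side is negative for large $l$.
\end{proof}

\section{Quotients of arbitrary Golod--Shafarevich groups}\label{sectionquotient}

Without the requirement of finite presentability the representations can be
treated one at a time. We use the standard technique of adding a sequence of
deeper and deeper relators, which goes back to Golod, see \cite{survey}.

\begin{theorem}\label{quotient}
Let $G$ be Golod--Shafarevich in characteristic zero and let $k\geq2$. Then $G$
has a normal subgroup $N\subseteq\gamma_k(G)$ such that $G/N$ is
Golod--Shafarevich in characteristic zero and every subgroup of finite index in
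$G/N$ has first Betti number $b_1(G)$.
\end{theorem}
\begin{proof}
Let $G=\langle X\mid R\rangle$ and $1-d\tau+H_R(\tau)=-\eta<0$. Up to isomorphism
$F$ has countably many non-trivial irreducible representations with finite image,
say $V_1,V_2,\ldots$. Put $h_i=\dim H^1(F,V_i)$ and choose $l_i\geq k$ such that
$(h_i+1)\tau^{l_i}<2^{-i}\eta$. We define a set $S_i\subseteq\gamma_{l_i}(F)$
with at most $h_i+1$ elements.

If $\gamma_{l_i}(F)$ acts non-trivially on $V_i$, let $S_i$ consist of one of its
elements that acts non-trivially. Otherwise $V_i$ is a representation of the
nilpotent group $F/\gamma_{l_i}(F)$. By Lemma \ref{nilpotent} and \eqref{infres}
the restriction map
$$
H^1(F,V_i)\longrightarrow\Hom(\gamma_{l_i}(F),V_i)
$$
is then injective. So we can choose $S_i$, with at most $h_i$ elements, such that
every cocycle $F\to V_i$ vanishing on $S_i$ is a coboundary.

Let $\bar G=\langle X\mid R\cup S_1\cup S_2\cup\ldots\rangle$. Since
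$\sum_iH_{S_i}(\tau)<\eta$, this presentation satisfies \eqref{GSineq}. The
kernel of $G\to\bar G$ lies in $\gamma_k(G)$, so $b_1(\bar G)=b_1(G)$. A
non-trivial irreducible representation of $\bar G$ with finite image is some
$V_i$ on which $S_i$ acts trivially, so the second case above applies to it. A
cocycle of $\bar G$ with values in $V_i$, pulled back to $F$, vanishes on $S_i$
and is therefore a coboundary. Now apply Lemma \ref{shapiro}.
\end{proof}

\section{Open questions}

The following questions are not decided by our arguments.

\medskip
1. Can the subgroup $N$ in Theorem \ref{quotient} always be chosen to be the
normal closure of a finite set?

2. Is there a finitely presented residually torsion-free nilpotent group that is
Golod--Shafarevich in characteristic zero and has finite virtual first Betti
number?

3. Can a group that is Golod--Shafarevich in characteristic zero and has finite
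virtual first Betti number admit a presentation with equally many generators and
relators?

\medskip
Theorem \ref{main} answers 1 positively when $G$ is free. Its proof needs $\tau$
to be close to $1/d$, since this is what makes the bound in Proposition
\ref{elimination}(2) polynomial in $c$. Concerning 3, a presentation with at
least two more generators than relators is ruled out by \cite{BP}.

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, {\it The virtual Haken conjecture}, with an appendix by
I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{BP} B. Baumslag, S. J. Pride, {\it Groups with two more generators than
relators}, J. London Math. Soc. (2) 17 (1978), 425--426.

\bibitem{BO} I. Belegradek, D. Osin, {\it Rips construction and Kazhdan property
(T)}, Groups Geom. Dyn. 2 (2008), 1--12.

\bibitem{Bourbaki} N. Bourbaki, {\it Lie groups and Lie algebras, Chapters 1--3},
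Springer, 1989.

\bibitem{DJ} J. Dymara, T. Januszkiewicz, {\it Cohomology of buildings and of
their automorphism groups}, Invent. Math. 150 (2002), 579--627.

\bibitem{KM} M. Ershov, {\it Golod--Shafarevich groups with property (T) and
Kac--Moody groups}, Duke Math. J. 145 (2008), 309--339.

\bibitem{Kazhdan} M. Ershov, {\it Kazhdan quotients of Golod--Shafarevich
groups}, with appendices by A. Jaikin-Zapirain, Proc. London Math. Soc. (3) 102
(2011), 599--636; arXiv:0908.3734.

\bibitem{survey} M. Ershov, {\it Golod--Shafarevich groups: a survey}, Internat.
J. Algebra Comput. 22 (2012), no. 5, 1230001; arXiv:1206.0490.

\bibitem{EJ} M. Ershov, A. Jaikin-Zapirain, {\it Property (T) for noncommutative
universal lattices}, Invent. Math. 179 (2010), 303--347.

\bibitem{FKS} M. L. Fredman, J. Koml\'os, E. Szemer\'edi, {\it Storing a sparse
table with $O(1)$ worst case access time}, J. Assoc. Comput. Mach. 31 (1984),
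538--544.

\bibitem{GS} E. S. Golod, I. R. Shafarevich, {\it On the class field tower}, Izv.
Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem{Kassabov} M. Kassabov, {\it Subspace arrangements and property T},
Groups Geom. Dyn. 5 (2011), 445--477.

\bibitem{Nair} M. Nair, {\it On Chebyshev-type inequalities for primes}, Amer.
Math. Monthly 89 (1982), 126--129.

\bibitem{Olshanskii} A. Yu. Olshanskii, {\it On residualing homomorphisms and
$G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993),
365--409.

\bibitem{Roth} R. M. Roth, {\it Maximum-rank array codes and their application to
crisscross error correction}, IEEE Trans. Inform. Theory 37 (1991), 328--336.

\bibitem{Stallings} J. Stallings, {\it Homology and central series of groups},
J. Algebra 2 (1965), 170--181.

\bibitem{Zelmanov} E. Zelmanov, {\it On groups satisfying the Golod--Shafarevich
condition}, in: New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser,
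2000, 223--232.

\end{thebibliography}

\end{document}
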